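\documentclass[12pt]{article}
\begin{document}

\title{Parity Ordering of the Light and Strange Baryons
beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\vspace{0.5cm}

The ordering of the lowest baryon resonances of opposite parity, which
Glozman and Riska derived from a first order mass formula with harmonic
confinement, is treated as an exact three-body problem. Without spin or
flavor dependent forces the radial excitation is proved to lie above the
orbital one for every convex confining potential, and for pairwise linear
or Y-shaped confinement with a color Coulomb term of realistic strength.
For harmonic and for pairwise Coulomb plus linear confinement, a color
magnetic interaction with any nonnegative radial profile obeys mass
inequalities that the $\Delta$ spectrum violates. A flavor-spin
interaction of long range and suitable strength gives the empirical
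ordering of the nucleon, $\Delta$ and $\Lambda$ resonances for all of these
confining potentials.\\

PACS numbers 12.39.Jh, 12.39.Pn, 03.65.Ge, 14.20.Gk

\newpage

The first excited states of the nucleon and the $\Delta$ have positive
parity, whereas that of the $\Lambda$-hyperon has negative parity. Glozman
and Riska [1] traced this pattern to the exchange of the pseudoscalar
octet between constituent quarks. It is the principal qualitative content
of their mass formula, which treats that interaction to first order in an
oscillator basis. We here show that the ordering can be decided without
perturbation theory and without the oscillator. We prove that a wide class
of confining potentials gives the wrong ordering, that the color magnetic
interaction cannot repair this in the standard nonrelativistic models, and
that the flavor-spin interaction can.\\

The interaction proposed in ref. [1] is
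$$H_\chi=-\sum_{i<j}V(r_{ij})\,\vec\lambda^F_i\cdot\vec\lambda^F_j\,
\vec\sigma_i\cdot\vec\sigma_j .\eqno(1)$$
Its expectation values $P_{nl}=\langle nl|V|nl\rangle$ in oscillator states
with $n$ quanta were fitted there as independent parameters. For a local
potential they are related by [2]
$$P_{20}=\frac32P_{00}-3P_{11}+\frac52P_{22}.\eqno(2)$$
The fitted values $P_{00}=29.3$, $P_{11}=45.2$ and $P_{22}=-34.7$ MeV give
$-178$ MeV for the right hand side, while the fitted $P_{20}$ is 2.7 MeV.
The fit therefore does not correspond to any function $V(r)$. The correct
ordering has since been obtained numerically for particular potentials [3].\\

The case against flavor independent forces has also rested on
approximations. The failure of the color magnetic interaction [4] has been
inferred from the color-spin symmetry of the unperturbed states [5]. For
the confining force the closest earlier result is that of H{\o}gaasen and
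Richard [6]. They retained only the lowest hyperspherical harmonic in each
state, so that the two-body ordering theorem for potentials with positive
Laplacian [7] applies. Recent reviews still rely on this argument, which
they do not claim to be fully rigorous [8]. No such truncation is made
below.\\

In Table 1 we list the states under discussion. As in ref. [1] the quarks
have a common mass $m$, and tensor and spin-orbit forces are omitted. We
set $\hbar=1$ and collect the Jacobi vectors
$\vec\xi_1=(\vec r_1-\vec r_2)/\sqrt2$ and
$\vec\xi_2=(\vec r_1+\vec r_2-2\vec r_3)/\sqrt6$ into a 6-vector $\xi$ of
length $R$, so that $3R^2=\sum_{i<j}r_{ij}^2$. The spin and flavor
independent Hamiltonian is
$$H_0=-\frac{1}{2m}\nabla^2+U(\xi).\eqno(3)$$
Here $U$ includes the rest masses, tends to infinity with $R$, and is
invariant under rotations, inversion and permutations. We denote by $E_0$
and $E_R$ the two lowest eigenvalues of $H_0$ with $L=0$ and orbital
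symmetry $[3]_X$, and by $E_P$ the lowest one with $L^P=1^-$ and symmetry
$[21]_X$.

For the full Hamiltonian, $M_N$ is the lowest $L=0$ level with octet flavor
and spin 1/2. The two lowest $L=0$ levels with decuplet flavor and spin 3/2
are $M_\Delta$ and $M_+$, and the lowest $L^P=1^-$ level with decuplet
flavor and spin 1/2 is $M_-$. With the assignments and averages of
ref. [1] their empirical values are 939, 1232, 1600 and 1660 MeV.\\

In the decuplet every quark pair is flavor symmetric. Any central
$SU(3)_F$ invariant pair interaction then combines with $U$ into
$$U_t(\xi)+\sum_{i<j}D(r_{ij})\,\Pi_{ij},\eqno(4)$$
where $\Pi_{ij}$ projects on the spin singlet state of the pair. For the
interaction (1) one has $U_t=U-\frac43\sum V(r_{ij})$ and
$D=\frac{16}3V$. The first result is the following.

(i) {\it If $U_t$ tends to infinity with $R$ and
$U_t-\frac12m\omega^2R^2$ is convex for some $\omega\ge0$, then
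$$M_+-M_-\ \ge\ \omega-\frac32\sup D ,\eqno(5)$$
with strict inequality when $\omega=0$. In particular $E_P<E_R$ for every
convex $U$.}

The convex potentials include all sums of convex increasing pair
potentials, such as the linear one. They also include the Y-shaped string,
whose length $L_Y=\min_{\vec r}\sum_i|\vec r_i-\vec r\,|$ is a partial
minimum of a jointly convex function. For the interaction (1) the bound
reads $M_+-M_-\ge\omega-8\sup V$. This is an all-orders counterpart of the
expression $\omega-2P_{20}-6P_{11}$ of ref. [1]. It is attained for harmonic
confinement and constant $V$.\\

To derive (5) note that $\sum\Pi_{ij}=3/2$ for spin 1/2. With $U=U_t$ in (3)
we thus have $M_+=E_R$ and $M_-\le E_P+\frac32\sup D$, and it remains to
bound $E_R-E_P$. Write the normalized ground state as $\psi_0=e^{-\phi}$.
Brascamp and Lieb [9] have shown that $\phi-\frac12m\omega R^2$ is convex
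whenever $U-\frac12m\omega^2R^2$ is convex. We combine this with the
gradient argument that Klartag, and Barthe and Klartag, devised for
log-concave measures [10]. Log-concavity was applied to the two-body
ordering problem in ref. [11].

Let $\psi_R$ be the real normalized eigenfunction with energy $E_R$. The
ratio $v=\psi_R/\psi_0$ satisfies ${\cal A}v=(E_R-E_0)v$, where
${\cal A}=-(\nabla^2-2\nabla\phi\cdot\nabla)/2m$. Denote averages with the
weight $\psi_0^2$ by $\langle\ \rangle_0$ and derivatives with respect to
$\xi_a$ by subscripts, with summation implied. Partial integration gives
$\langle v_av_a\rangle_0=2m(E_R-E_0)$ and Bochner's identity
$$4m^2\langle({\cal A}v)^2\rangle_0=\langle v_{ab}v_{ab}\rangle_0
+2\langle\phi_{ab}v_av_b\rangle_0 .\eqno(6)$$
No surface terms arise. Indeed $\phi$ is twice continuously differentiable,
as $U$ is locally Lipschitz, and (6) holds for smooth functions of compact
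support, which form a core for $\cal A$. Both terms on the right are
nonnegative, so the identity extends to the domain of $\cal A$ by closure.

The six functions $\psi_0v_a$ transform like $\xi_a$, and so have
$L^P=1^-$ and symmetry $[21]_X$. Their mean energy is
$E_0+\langle v_{ab}v_{ab}\rangle_0/(2m\langle v_av_a\rangle_0)$. By (6) and
the variational principle
$$E_P\ \le\ E_R-\frac{\langle\phi_{ab}v_av_b\rangle_0}
{m\langle v_av_a\rangle_0}\ \le\ E_R-\omega .\eqno(7)$$
The fraction is positive even for $\omega=0$. Since $\phi$ is convex and
$e^{-2\phi}$ is integrable, $\phi$ grows at least linearly, so the values
of $\nabla\phi$ cover a ball. By Sard's theorem $\phi_{ab}$ is then positive
definite on some open set. If $\nabla v$ vanished on that set, so would
$v$ by its eigenvalue equation, and hence $\psi_R$, which unique
continuation forbids. This proves (i).

The same argument gives $E_P<E_R$ for harmonic confinement with the
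relativistic kinetic energy $\sum_i(\vec p_i^{\,2}+m^2)^{1/2}$. In momentum
space that Hamiltonian has the form (3) with a convex potential.\\

Gluon exchange is not in general covered by (i), as neither of its two
central components need be convex. We write the color magnetic component as
$$H_{cm}=\sum_{i<j}W(r_{ij})\,\vec\sigma_i\cdot\vec\sigma_j ,
\qquad W\ge0 .\eqno(8)$$
The function $W$ may have any strength and shape, provided that
$W\le{\rm const}\,(1+1/r)$. Let $A_0$ and $A_1$ be the expectation values of
$H_0$ in a Gaussian $\psi_G(R)$ and in the states $\xi_a\psi_G$, and let
$W_{00}$ and $W_{11}$ be the corresponding $S$- and $P$-wave integrals of $W$.
The variational principle gives
$$M_N\le A_0-3W_{00},\qquad M_-\le A_1+\frac32W_{00}-\frac92W_{11}.$$
For spin 3/2 the operator (8) is nonnegative. The function $W$ can therefore
be eliminated:
$$M_-+\frac12M_N\le A_1+\frac12A_0,\qquad M_\Delta\ge E_0,\qquad
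M_+\ge E_R .\eqno(9)$$
For harmonic confinement we may take $A_0=E_0$, $A_1=E_0+\omega$ and
$E_R=E_0+2\omega$. Hence, to all orders in $W$,
$$M_++2M_\Delta-2M_--M_N\ \ge\ 0 .\eqno(10)$$
The empirical value of the left hand side is $-195$ MeV.\\

The more realistic potential is, up to a constant,
$$U=\sum_{i<j}\left(\frac b2\,r_{ij}-\frac{2\alpha_s}{3r_{ij}}\right).
\eqno(11)$$
It has the energy scale $\epsilon=(b^2/m)^{1/3}$ and the dimensionless
coupling $\kappa=\frac23\alpha_s(m^2/b)^{1/3}$. The second result is the
following.

(ii) {\it For the potential (11) with $0\le\kappa\le1/2$ and every
interaction (8),
$$M_+-M_-\ \ge\ \left(\frac12-\frac\kappa3\right)\epsilon
-\frac12\,(M_\Delta-M_N).\eqno(12)$$
In particular $E_R-E_P\ge\epsilon/3$. The inequality $E_P<E_R$ also holds
if the linear terms in (11) are replaced by $bL_Y$.}

With $b=0.18$ GeV$^2$ and $m=330$ MeV one has $\epsilon=461$ MeV, and the
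condition on $\kappa$ admits all $\alpha_s\le0.88$. If the
$\Delta$--$N$ splitting has its empirical value, (12) gives $M_+>M_-$
throughout this range, and $M_+-M_->49$ MeV for $\alpha_s=0.4$. The empirical
difference is $-60$ MeV. No choice of $W$ can thus bring the $\Delta(1600)$
below the negative parity pair.\\

To derive (12) we choose the units of length and energy so that $H_0$ becomes
$$h(p)=-\frac12\nabla^2+\frac s2\,Rf-\frac pR\,g,\qquad s=\frac32-p,
\eqno(13)$$
where $f=\sum r_{ij}/R$ and $g=\sum R/r_{ij}$ depend only on the five angles
$\Omega$ of $\xi$. In these units $\epsilon=s^{2/3}$ and $\kappa=ps^{-1/3}$,
so that $0\le p\le1/2$. For $\psi_G=e^{-R^2/2}$,
$$A_0=\frac32+\frac{6s-6p}{\sqrt{2\pi}},\qquad
A_1=2+\frac{7s-5p}{\sqrt{2\pi}} .\eqno(14)$$

Split a real symmetric $L=0$ wave function as $\psi=u(R)+\chi(R,\Omega)$,
where $u$ is its angular average. Let $E'(p)$ be the infimum of the
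expectation value of $h(p)$ over such functions with $u(5/3)=0$. Some
combination of the two lowest eigenfunctions meets this condition, so
$E_R\ge E'$. Since $s\ge1$ and $s^{2/3}\le(1+2s)/3$, the first term on the
right of (12) is at most $\frac23(1-p)$. By (9) it then suffices to show that
$$F(p)\equiv E'+\frac12E_0-A_1-\frac12A_0\ \ge\ \frac23\,(1-p).\eqno(15)$$
Both $E'$ and $E_0$ are infima of linear functions of $p$, and $A_0$ and
$A_1$ are linear. Thus $F$ is concave, and (15) need be verified only at
$p=0$ and $p=1/2$.\\

We first collect the required properties of $f$ and $g$:
$$\sqrt6\le f\le3,\qquad|\nabla_\Omega f|^2\le2,\qquad
4g=5f+\nabla_\Omega^2f .\eqno(16)$$
The bound $f\le3$ is the Schwarz inequality, and the last relation follows
from $\nabla^2r_{ij}=4/r_{ij}$. For the others let the quark triangle have
angles $\theta_i$, inradius $r_0$ and circumradius $r_c$. The standard
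triangle identities give
$$f^2+|\nabla_\Omega f|^2=\Bigl|\nabla\sum r_{ij}\Bigr|^2
=6+2\sum\cos\theta_i=8+\frac{2r_0}{r_c},$$
$$f^2-6=\frac{12r_0(r_0+4r_c)}{\sum r_{ij}^2}\ \ge\ \frac{2r_0}{r_c},$$
where $\sum r_{ij}^2\le9r_c^2$ has been used. These imply the remaining bounds.

Angular averages will be denoted by a bar. Under this average the point
$(z,z')=(\xi_1^2-\xi_2^2,\ 2\vec\xi_1\cdot\vec\xi_2)/R^2$ is uniformly
distributed on the unit disk. The three ratios $r_{ij}^2/R^2$ equal $1+z_k$,
where the $z_k$ are the projections of that point on three axes
$120^\circ$ apart. Expanding $\sqrt{1+z}$ in Chebyshev polynomials
${\cal U}_n$ of the second kind gives
$$f=\sum_{j\ge1}a_jY_j,\quad Y_j=\sum_{k=1}^3{\cal U}_{j-1}(z_k),\quad
a_j=\frac{2\sqrt2}{\pi}\,\frac{(-1)^jj}{(j^2-\frac14)(j^2-\frac94)} .
\eqno(17)$$
The $Y_j$ are hyperspherical harmonics with
$-\nabla_\Omega^2Y_j=4(j^2-1)Y_j$. By (16) the coefficients of $g$ are
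$(\frac94-j^2)a_j$. In particular $\bar f=32\sqrt2/(5\pi)>2.88$ and
$\bar g=8\sqrt2/\pi<3.6013$.

For two axes at an angle $\theta$ the disk average of the product of the two
${\cal U}_n$ is ${\cal U}_n(\cos\theta)/(n+1)$ [12]. Hence
$n_j\equiv\overline{Y_j^2}=3+6\,{\cal U}_{j-1}(-\frac12)/j$, which equals
$0,\,3,\,\frac92,\,\frac95$ for $j=2,3,4,5$ and is less than 4 for $j\ge6$.
It follows that
$$\sum_{j\ge3}n_ja_j^2<0.008,\qquad
\sum_{j\ge3}\frac{n_j(j^2-\frac94)^2a_j^2}{4(j^2-1)}<0.016 .\eqno(18)$$
The terms $j=3,4,5$ contribute less than 0.0077 and 0.0135 to these sums.
For $j\ge6$ one has $a_j^2<j^{-6}$, so the remainders are less than
$4\sum_{j\ge6}j^{-6}<0.0002$ and $\sum_{j\ge6}j^{-4}<0.0021$.\\

These bounds control the coupling between $u$ and $\chi$, which is neglected
in ref. [6]. At fixed $R$ put $X^2=\overline{\chi^2}$ and
$Z^2=\overline{|\nabla_\Omega\chi|^2}$. Scalar harmonics have even degree $K$,
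and the two of degree 2, $z$ and $z'$, have mixed symmetry. Therefore $\chi$
contains only $K\ge4$, and as the eigenvalue of $-\nabla_\Omega^2$ is
$K(K+4)$ we have $Z^2\ge32X^2$.

The first sum in (18) is the variance of $f$. The cross term in
$\overline{f\psi^2}$ is thus at most
$2\sqrt{0.008}\,|u|X\le0.04u^2+0.2X^2$ in magnitude, and
$$\overline{f\psi^2}\ \ge\ 2.84\,u^2+2.249\,X^2 .\eqno(19)$$
The second sum gives $|\overline{g\chi}|\le\sqrt{0.016}\,Z$. By (16) and a
partial integration,
$$\overline{g\chi^2}=\frac54\,\overline{f\chi^2}
-\frac12\,\overline{\chi\nabla_\Omega\chi\cdot\nabla_\Omega f}
\ \le\ \frac{15}4X^2+\frac{XZ}{\sqrt2}.$$
Bounding the products $|u|Z$ and $XZ$ by sums of squares, we obtain for the
Coulomb term at $p=1/2$
$$\frac{\overline{g\psi^2}}{2R}\le
\left(\frac{\bar g}{2R}+0.048\right)u^2
+\left(\frac{15}{8R}+\frac6{17}\right)X^2
+\left(\frac16+\frac{17}{96}\right)\frac{Z^2}{2R^2}.\eqno(20)$$
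The norm and the kinetic energy contain no cross terms. By (19) and (20) the
energy is therefore bounded below by the sum of a functional of $u$ and a
functional of $\chi$. Consequently $E'$ is at least the smaller of their
infima at unit norm.\\

Consider first $\chi$. Its angular kinetic energy $Z^2/2R^2$ is at least
$32X^2/2R^2$. At $p=1/2$ the last term in (20) removes the fraction $11/32$ of
it, which leaves at least $21X^2/2R^2$. The radial kinetic energy in $d$
dimensions corresponds to the centrifugal coefficient $(d-1)(d-3)/4$, which is
$15/4$ for $d=6$. Adding 32 or 21 amounts to taking $d=14$ at $p=0$ and $d=12$
at $p=1/2$.

Let $q^2/2$ be this $d$-dimensional kinetic energy at unit norm. Integrating
the divergence of $R^\alpha\hat R$ against the density and applying the Schwarz
inequality gives
$(d-1+\alpha)\langle R^{\alpha-1}\rangle\le2q\langle R^{2\alpha}\rangle^{1/2}$.
For $\alpha=0$ and $\alpha=1/2$, with
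$\langle R^{-1/2}\rangle\ge\langle R\rangle^{-1/2}$, this yields
$\langle1/R\rangle\le2q/(d-1)$ and $\langle R\rangle\ge(2d-1)/(4q)$. The energy
of $\chi$ is then at least
$$\frac{q^2}2+\frac{11.38}q>7.5\qquad(p=0),\eqno(21a)$$
$$\frac{q^2}2+\frac{6.465}q-\frac{15}{44}\,q-\frac6{17}>4.19
\qquad(p=1/2).\eqno(21b)$$
The minimum in (21a) is $\frac32(11.38)^{2/3}$. The function in (21b) has second
derivative greater than 1, and at $q=2$ its value exceeds 4.197 while its slope
lies between 0 and 0.05.\\

The functional of $u$ is a radial problem. So is the bound on $E_0$, for
which we use the method of Hall and Post [13]. In a symmetric state $h(p)$ has
the same expectation value as the operator
$$h_2=-2\nabla_r^2+\frac32\,sr-\frac{3p}r,\qquad r=r_{12},\eqno(22)$$
so $E_0$ is at least the lowest eigenvalue of $h_2$. At $p=0$ this is
$(81/8)^{1/3}$ times $2.3381\ldots$, the modulus of the first zero of the Airy
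function, and exceeds 5.058. The three remaining problems involve operators of
the form
$${\cal O}=-\frac{d^2}{dy^2}-\frac ny\frac d{dy}+\beta y-\frac Cy ,\eqno(23)$$
with the constants given in Table 2. With $R=5y/3$ the operator that acts on
$u$ is bounded below by $\frac9{50}{\cal O}$ at $p=0$ (case a) and by
$\frac9{50}{\cal O}-0.048$ at $p=1/2$ (case b). In both cases $u$ vanishes at
$y=1$. At $p=1/2$ the $S$-wave part of $h_2$ is $2{\cal O}$ with $y=r$ (case c).

We bound these by Barta's method of local energies [14]. If $u$ vanishes at the
node, if any, of a comparison function $w$, partial integration gives
$$\int\left[u'^2+\Bigl(\beta y-\frac Cy\Bigr)u^2\right]y^ndy
=\int\left[\frac{{\cal O}w}{w}\,u^2+w^2\Bigl(\frac uw\Bigr)'^{\,2}\right]y^ndy .$$
A pointwise bound ${\cal O}w/w\ge\mu$ therefore implies ${\cal O}\ge\mu$ on such
functions. Take $w=(1-y)^t(y+a)^\nu e^{-ky}$. In case c we set $t=0$. In cases a
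and b we set $t=1$ and $k=n/2+\nu/(1+a)$, which removes the pole at $y=1$. Then
$$\frac{{\cal O}w}w=\beta y-k^2+\frac{n(k+t-\nu/a)-C}y
+\left(2k+\frac na+\frac{2t}{1+a}\right)\frac\nu{y+a}
-\frac{\nu(\nu-1)}{(y+a)^2}.\eqno(24)$$
Thus $Q=y(y+a)^2({\cal O}w/w-\mu)$ is a quartic polynomial. Table 2 gives $Q$
in each case, together with a nonnegative polynomial $Q_0$ such that $Q-Q_0$
has no negative coefficient. This proves the bounds $\mu=38.25$, $23.53$ and
$1.2925$.

The resulting bounds on the energy of $u$, 6.885 and 4.187, are lower than
those in (21). With (14) we arrive at
$$E'\ge6.885,\quad E_0\ge5.058,\quad A_1+\frac12A_0<8.735\qquad(p=0),
\eqno(25a)$$
$$E'\ge4.187,\quad E_0\ge2.585,\quad A_1+\frac12A_0<5.144\qquad(p=1/2).
\eqno(25b)$$
Hence $F(0)>0.679>2/3$ and $F(1/2)>0.335>1/3$, which proves (15) and (12). The
bound on $E_R-E_P$ is the special case $W=0$.\\

For the Y-shaped string the triangle inequality gives
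$L_Y\ge\frac12\sum r_{ij}$, so that $E_R\ge E'$ remains true. To bound $E_P$ let
$\tau^2=1-z^2-z'^2$, which is uniformly distributed on $[0,1]$. The quark
triangle has the area $S=\sqrt3R^2\tau/4$. If none of its angles exceeds
$120^\circ$, then
$L_Y^2=\frac12\sum r_{ij}^2+2\sqrt3\,S=\frac32R^2(1+\tau)$. Otherwise
$L_Y=r+r'$ is the sum of the two shorter sides, and
$3R^2\ge2r^2+2r'^2+rr'\ge\frac54L_Y^2$. Therefore
$$\overline{L_Y^2}/R^2\le\int_0^1
\max\Bigl\{\frac32(1+\tau),\frac{12}5\Bigr\}\,2\tau\,d\tau=2.608
<\Bigl(\frac98\cdot\frac{\bar f}2\Bigr)^2 .\eqno(26)$$
The summed density of the six states $\xi_a\psi_G$ is independent of $\Omega$.
Thus $E_P$ is at most the value of $A_1$ in (14) with $s$ replaced by $9s/8$.
This is linear in $p$, and is less than 6.72 at $p=0$ and 4.15 at $p=1/2$. By
(25) and the concavity of $E'$ it lies below $E'$ on the whole interval. This
completes the proof of (ii).\\

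The flavor-spin interaction escapes these restrictions because it is repulsive
in the odd pair states of the decuplet, where the color magnetic interaction
is attractive. That this suffices is a corollary of (i) and (ii).

(iii) {\it Let $U$ be any convex confining potential or any of the potentials in
(ii), so that $\delta=E_R-E_P>0$. Let $V(r)=V_0\,\eta(r/\ell)$, where $\eta$ is
bounded and continuous with $\eta(0)=1$, and let
$$\delta/8<V_0<\delta/6 .\eqno(27)$$
For all sufficiently large ranges $\ell$ the exact levels of $H_0+H_\chi$ that
correspond to Table 1 satisfy
$$N(1440)<N(1535),\quad\Delta(1600)<\Delta(1620),\quad
\Lambda(1405)<\Lambda(1600).\eqno(28)$$}

For constant $V$ the interaction (1) commutes with $H_0$, and its eigenvalues
are those tabulated in ref. [1] with all $P_{nl}$ equal to $V_0$. The exact
masses are then those of Table 1. The three inequalities (28) become
$\delta<12V_0$, $\delta<8V_0$ and $\delta>6V_0$, which together are (27). As
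$\ell\to\infty$ the difference $V-V_0$ stays bounded and tends to zero pointwise.
Since $H_0$ has a compact resolvent, the resolvents of the full Hamiltonians
converge in norm. Each level thus tends to its value for constant $V$, and the
strict inequalities persist for large $\ell$.

In this limit $M_\Delta-M_N=10V_0$. For harmonic confinement the left hand side
of (10) then equals $-\frac35(M_\Delta-M_N)=-176$ MeV, with no adjustable
parameter. This is close to the empirical $-195$ MeV, and has a sign that no
interaction (8) can produce.\\

These results concern the ordering of the levels, and do not provide a better
overall fit to the spectrum than those of refs. [1,3]. Statement (iii) gives no
estimate of the required range, so that for potentials of short range the
evidence remains numerical. The inequalities (10) and (12) assume
nonrelativistic kinematics and neglect tensor forces and the coupling to decay
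channels. The resonance masses with which they are compared are uncertain, that
of the $\Delta(1600)$ by as much as 100 MeV. We have also not proved that
$E_P<E_R$ for every potential with positive Laplacian, as the hypercentral
argument suggests [6,8].\\

The instanton induced interaction [15] is the remaining commonly used source of
fine structure. As noted in ref. [1], it does not act on flavor symmetric pairs,
and a model calculation with it had given the wrong ordering in the $\Delta$
spectrum. That outcome is now seen to be general. For this interaction
$U_t=U$ and $D=0$ in (4), so that $M_+-M_-=E_R-E_P$. This is positive for all the
confining potentials considered here, whatever the strength and range of the
instanton induced force.

\newpage
{\bf References}
\vspace{0.5cm}

\begin{enumerate}
\item L. Ya. Glozman and D. O. Riska, Systematics of the Light and Strange
Baryons and the Symmetries of QCD, hep-ph/9412231
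\item J.-M. Richard, Phys. Rep. {\bf 212}, 1 (1992), Sec. 8.1
\item L. Ya. Glozman, Z. Papp and W. Plessas, Phys. Lett. {\bf B381}, 311
(1996); L. Ya. Glozman, W. Plessas, K. Varga and R. F. Wagenbrunn,
Phys. Rev. {\bf D58}, 094030 (1998)
\item A. De R\'ujula, H. Georgi and S. L. Glashow, Phys. Rev. {\bf D12}, 147
(1975)
\item L. Ya. Glozman, Baryon Structure and the Chiral Symmetry of QCD,
hep-ph/9609278
\item H. H{\o}gaasen and J.-M. Richard, Phys. Lett. {\bf B124}, 520 (1983)
\item B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. {\bf B146}, 363
(1984)
\item J.-M. Richard, arXiv:2506.07764, Sec. 2; arXiv:2612.37384, Sec. 3.4
\item H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976),
Sec. 6
\item B. Klartag, Probab. Theory Relat. Fields {\bf 145}, 1 (2009);
F. Barthe and B. Klartag, Spectral Gaps, Symmetries and Log-Concave
Perturbations, arXiv:1907.01823
\item M. S. Ashbaugh and R. D. Benguria, Phys. Lett. {\bf A131}, 273 (1988)
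\item B. F. Logan and L. A. Shepp, Duke Math. J. {\bf 42}, 645 (1975)
\item R. L. Hall and H. R. Post, Proc. Phys. Soc. {\bf 90}, 381 (1967);
J.-M. Richard, A. Valcarce and J. Vijande, Ann. Phys. {\bf 412}, 168009 (2020)
\item J. Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937)
\item G. 't Hooft, Phys. Rev. Lett. {\bf 37}, 8 (1976);
E. V. Shuryak and J. L. Rosner, Phys. Lett. {\bf B218}, 72 (1989)
\end{enumerate}

\newpage
\small
\centerline{\bf Table 1}
\vspace{0.3cm}

The ground states and their lowest radial and orbital excitations, with the
assignments of ref. [1]. The last column gives the exact eigenvalues of
$H_0+H_\chi$ for a constant $V=V_0$ and any confining potential. A common shift
of the $\Lambda$ states by the strange quark mass does not affect their ordering.

\begin{center}
\begin{tabular}{|lll|}\hline
$L^P[f]_X[f]_F[f]_S$ & LS multiplet & mass\\ \hline
$0^+[3]_X[21]_F[21]_S$ & $N$; $\Lambda$ & $E_0-14V_0$\\
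$0^+[3]_X[3]_F[3]_S$ & $\Delta(1232)$ & $E_0-4V_0$\\
$0^+[3]_X[21]_F[21]_S$ & $N(1440)$; $\Lambda(1600)$ & $E_R-14V_0$\\
$0^+[3]_X[3]_F[3]_S$ & $\Delta(1600)$ & $E_R-4V_0$\\
$1^-[21]_X[111]_F[21]_S$ & $\Lambda(1405)$, $\Lambda(1520)$ & $E_P-8V_0$\\
$1^-[21]_X[21]_F[21]_S$ & $N(1535)$, $N(1520)$ & $E_P-2V_0$\\
$1^-[21]_X[21]_F[3]_S$ & $N(1650)$, $N(1700)$, $N(1675)$ & $E_P+2V_0$\\
$1^-[21]_X[3]_F[21]_S$ & $\Delta(1620)$, $\Delta(1700)$ & $E_P+4V_0$\\ \hline
\end{tabular}
\end{center}

\vspace{1cm}
\centerline{\bf Table 2}
\vspace{0.3cm}

The constants in eqs. (23) and (24) and the polynomials that prove
${\cal O}w/w\ge\mu$. All entries are exact. The second factors of $Q_0$ in
cases b and c have negative discriminants.

\begin{center}
\begin{tabular}{|l|lll|llll|l|}\hline
case & $n$ & $\beta$ & $C$ & $t$ & $a$ & $\nu$ & $k$ & $\mu$\\ \hline
a & 5 & 19.7  & 0     & 1 & 3 & 40 & 12.5 & 38.25\\
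b & 5 & 13.14 & 6.003 & 1 & 4 & 44 & 11.3 & 23.53\\
c & 2 & 0.75  & 0.75  & 0 & 7 & 22 & 3.53 & 1.2925\\ \hline
\end{tabular}

\vspace{0.4cm}

\begin{tabular}{|l|l|}\hline
a & $Q=19.7y^4-76.3y^3+97.8y^2-45.5y+7.5$\\
  & $Q_0=19.7\,(y^2-1.94y+0.6)^2$\\ \hline
b & $Q=13.14y^4-46.1y^3+67.977y^2-39.544y+7.952$\\
  & $Q_0=(y-0.5)^2(13.1y^2-33y+31.5)$\\ \hline
c & $Q=0.75y^4-3.2534y^3+5.8324y^2-4.3366y+1.19$\\
  & $Q_0=(y-0.7)^2(0.75y^2-2.21y+2.35)$\\ \hline
\end{tabular}
\end{center}

\end{document}
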